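\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\Gamma}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Elementary transformations of weighted graphs]{Elementary transformations of weighted graphs: optimal bounds and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Flenner, Kaliman and Zaidenberg, a birational transformation between semistandard weighted graphs factors into elementary transformations. We show that a transformation resolved by $N$ blowups needs at most $\max(2N,4N-6)$ factors, and that the resolution dominates all steps after at most $\max(0,N-2)$ further inner blowups. Both bounds are attained for every $N$.

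For arbitrary weighted graphs we determine which birational transformations factor into elementary ones, and we find the relations among the latter. Outside two explicit classes of graphs, a shortest factorization is unique up to the order of commuting factors.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

The dual graph of the boundary of an open algebraic surface is defined only up to blowing up and down. The study of such surfaces and their automorphisms therefore leads to the birational theory of weighted graphs, see e.g.\ \cite{DaGi, Dai, FKZ1, Ne, PZ}. Danilov and Gizatullin \cite{DaGi} treated zigzags, the chains that bound affine surfaces. Flenner, Kaliman and Zaidenberg \cite{FKZ1} brought an arbitrary graph into standard form. Their main result \cite[Theorem 3.1]{FKZ1} concerns a graph $\G$ dominating two semistandard graphs $A$ and $B$. It states that the resulting transformation $A\dasharrow B$ is a composition of elementary ones, each step being dominated by some inner blowup of $\G$. It bounds neither the number of factors nor the number of blowups, and it does not compare different factorizations.

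In this paper we give that theorem its optimal form. If $\G$ arises from $A$ by $N$ blowups, then $\max(2N,4N-6)$ elementary transformations and $\max(0,N-2)$ inner blowups suffice. Neither number can be lowered for any $N$, see Theorem \ref{main}.

We also remove the hypothesis on the graphs. Theorem \ref{criterion} gives a necessary and sufficient condition for a birational transformation of arbitrary weighted graphs to factor into elementary ones. By Theorem \ref{relations} the elementary transformations of a graph form a CAT(0) cube complex, except in two explicit classes. Outside these classes all relations follow from commutation, and the shortest factorization is essentially unique (Corollary \ref{unique}). The additional relations in the two classes are found in Propositions \ref{chains} and \ref{circular}.

Let us compare this with earlier work on relations. Transformations in different segments commute, as noted in \cite{FKZ2}. For zigzags, Blanc and Dubouloz \cite{BD} proved the uniqueness of a shortest factorization into larger blocks, namely fibered modifications and reversions. For standard zigzags, parts (a) and (c) of Proposition \ref{chains} are essentially their theorem and the tree of \cite{DaGi} in our language. For the circular graph $((0,0))$, Chunaev, Perepechko and Shunin \cite{CPS}, building on \cite{PZ}, identified the completions with the edges of the Farey tessellation. This gives the first case of our rotation relation.

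Our method is to read a segment as a walk in the Farey graph and to lift this walk to the universal covering tree, where $0$-vertices become backtracks. Such walks are familiar from frieze patterns \cite{MOT, Sh}, and deleting a backtrack is the $0$-chain absorption of Neumann \cite{Ne}. Our cube complex is built like the state complexes of \cite{GP}. A different one, whose edges are single blowups, was introduced by Lonjou and Urech \cite{LU}. The only result of \cite{FKZ1} that we use is the existence of some factorization between semistandard graphs. The facts on cube complexes that we need are collected in the Appendix.

\section{Weighted graphs}

\subsection{Generalities}

All weighted graphs are finite and connected and have integral weights. Loops and multiple edges are allowed. We follow the terminology of \cite[\S 2]{FKZ1}. A {\em branching point} has degree $\ge3$, a {\em tip} has degree $\le1$, and the {\em segments} are the components left after deleting the branching points. We write $|\G|$ for the number of vertices, $[[w_1,\ldots,w_n]]$ for a chain and $((w_1,\ldots,w_n))$ for a circular graph. The symbols $0_k$ and $(w)_k$ stand for $k$ equal weights.

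A blowup is {\em inner} if it is made at an edge and {\em outer} if it is made at a vertex. A sequence of blowups and blowdowns is {\em admissible} if each step is an inner blowup, an outer blowup at a tip, or the inverse of one of these. A graph is {\em semistandard} if each of its segments, read in a suitable direction, is one of
\begin{gather*}
[[0_l,w_1,\ldots,w_n]],\qquad [[0_l,w_1,\ldots,w_n,0]],\\
((0_{2k},w_1,\ldots,w_n)),\qquad ((0_l,w)),\qquad ((0_{2k},-1,-1)),
\end{gather*}
where $k,l,n\ge0$, $w\le0$ and all $w_i\le-2$.

\begin{sit}\label{models}
To compare factorizations we must keep track of vertices. By plumbing, any weighted graph is the dual graph of a compact normal crossing curve with rational components on a smooth complex surface. The weight of a component is its self-intersection number minus twice the number of its nodes. We fix such a realization; for a given diagram $A\leftarrow\G\to B$ we realize $\G$.

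A {\em model} is the result of a sequence of blowups on the curve and blowdowns preserving normal crossings. Two models are identified if the bimeromorphic map between them is an isomorphism, and a vertex is identified with its proper transforms. Thus outer blowups at different points create different vertices, cf.\ \cite[Remark 3.31]{FKZ1}. A birational transformation of $A$ is the same as a second model $B$. The factorization theory of bimeromorphic maps of surfaces gives the following facts.
\begin{enumerate}[(M1)]
\item $M'$ dominates $M$ if and only if every vertex of $M$ is a vertex of $M'$. We therefore regard models as sets of vertices. Weights can only drop from $M$ to $M'$.
\item There is a smallest model $A\vee B$ containing two given ones. It is obtained from any model containing both by successively blowing down $(-1)$-vertices of degree $\le2$ outside $A\cup B$.
\item If $M\subseteq\G$ and $v$ is created by a single blowup of $M$, then $\G\cup\{v\}$ is a model.
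\end{enumerate}

A vertex is {\em inner over} $\G$ if it lies in a model obtained from $\G$ by inner blowups. It is then inner over every model containing $\G$. If all vertices of a model $\G'\supseteq\G$ are inner over $\G$, then $\G'$ arises from $\G$ by inner blowups.

The {\em branches} at a vertex $c$ are the components of its complement. Whether two vertices lie in the same branch at $c$ is not changed by blowups, so it does not depend on the model containing the three vertices. Blowing down to $\G$ from a model containing $\G$ and $c$, we get:
\begin{enumerate}
\item[(M4)] If $\G$ meets two branches at $c$, then $c$ is inner over $\G$. If it meets three, then $c$ is a branching point of $\G$.
\end{enumerate}
\end{sit}

\subsection{Elementary transformations}

\begin{defi}
Let $v$ be a vertex of weight $0$ and degree $\le2$ without a loop. An {\em elementary transformation} at $v$ blows up a point of $v$, which must be a node if $\deg v=2$, and then blows down $v$. It is called inner or outer according to this blowup. Elementary transformations at distinct non-adjacent vertices {\em commute}.

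The models obtained from $A$ by sequences of elementary transformations are {\em elementarily equivalent} to $A$. They are the vertices of a cube complex $\cE(A)$. Its edges are the elementary transformations, and every set of pairwise commuting ones spans a cube.
\end{defi}

By construction $\cE(A)$ has finite dimension and its links are flag complexes. It is the product over the segments $L$ of $A$ of the complexes $\cE(L)$ formed by the transformations in $L$. Factorizations of $A\dasharrow B$ are edge paths from $A$ to $B$. The {\em trace} of a path is the union $\Delta$ of its models. By (M3), $\Delta$ is a model, and so is $\G\cup\Delta$ for every model $\G\supseteq A$.

\subsection{Fans and frames}

\begin{defi}
A {\em ray} is a primitive vector in $\Z^2$ together with a choice of its argument in $\R$. Rays are ordered from left to right by increasing argument, and $\iota$ denotes the rotation by $\pi$. We write $u\to y$ if $u<y<\iota u$ and $\det(u,y)=1$. This is equivalent to $y\to\iota u$. For fixed $u$ these rays $y$ form the {\em line} of $u$. They are the rays $y_0+tu$, $t\in\Z$, and they decrease with $t$.

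A {\em fan} is a finite or bi-infinite sequence of rays with $v_i\to v_{i+1}$. The {\em weight} $w_i$ of an interior ray is defined by
$$v_{i-1}+w_iv_i+v_{i+1}=0.$$
A fan is {\em convex} if all its weights are $\le-2$.
\end{defi}

The weights determine a fan up to a lift of an element of ${\rm SL}_2(\Z)$. Inserting $v_i+v_{i+1}$ changes the weights as a blowup does. As for toric surfaces \cite[\S\S 2.5, 2.6]{Fu}, any two rays $u<v$ are the ends of a fan, which can be taken convex if $v<\iota u$. Every ray between the ends of a fan appears after finitely many insertions, and every larger fan with the same ends arises by insertions.

\begin{defi}
Let $L=[[w_1,\ldots,w_n]]$ be an oriented linear segment. An edge between branching points counts as a segment with $n=0$. A {\em development} of $L$ is a fan $(v_0,\ldots,v_{n+1})$ with these weights. An end of $L$ is {\em free} if it is not attached to a branching point.

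A {\em frame} $\Phi$ consists of a development and, for each free end, an infinite sequence of outer blowups. The first is made on the tip and each further one on the vertex just created. For a one-vertex graph the two sequences start at different points.

For $L=((w_1,\ldots,w_n))$ a development, or frame, is a bi-infinite fan with these weights repeated periodically. Then $v_{i+n}=\mu v_i$ for a lift $\mu$ of an element of ${\rm SL}_2(\Z)$. The image $\bar\mu\in\PSL_2(\Z)$ is the {\em monodromy}.
\end{defi}

In a frame we let the insertions next to a free end stand for the chosen outer blowups, and all other insertions for inner blowups. In this way the rays strictly between $v_0$ and $v_{n+1}$ become distinct vertices. Every fan from $v_0$ to $v_{n+1}$ with an interior ray becomes a model. We say that this model {\em lies in} $\Phi$; then $\Phi$ is one of its frames. By convention the two end rays belong to every model. In the circular case the same holds for rays modulo $\mu$ and $\mu$-invariant fans.

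Each admissible step takes place in some frame. Hence developments can be carried along an admissible sequence, with the end rays, or $\mu$, kept fixed. Here a blowup of a one-vertex graph may be assigned to either end.

\begin{lem}\label{fans}
\begin{enumerate}[(a)]
\item If $\G$ contains a model lying in $\Phi$, then the rays of $\Phi$ belonging to $\G$ form a fan.
\item Let $(u_j)$ be a convex fan, and let $f_i$ be the linear form equal to $1$ on $u_i$ and $u_{i+1}$. Then $f_i(u_j)\ge1$ for all $j$. A fan that contains two of the $u_j$ contains all $u_j$ between them.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that a vertex of $\G$ lies strictly between consecutive rays $v_i,v_{i+1}$ of the model. Its center on the model is blown up in $\G$, so $v_i+v_{i+1}\in\G$. Insert this ray and repeat.

(b) The first claim follows by induction on $|j-i|$ from $u_{j-1}+u_{j+1}=|w_j|u_j$. Thus the integral form $f_i$ is positive on the cone spanned by the $u_j$. Hence $u_i$ is not a sum of two nonzero lattice vectors of this cone. So it cannot lie strictly between two rays $v\to v'$ of the cone.
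\end{proof}

\subsection{Walks}

\begin{sit}\label{farey}
The Farey graph $F$ has as vertices the primitive vectors up to sign, two of them being adjacent if their determinant is $\pm1$. Let $T$ be its universal covering tree, $K$ the deck group, and $G$ the group of all lifts to $T$ of elements of $\PSL_2(\Z)$. The group $K$ is free and is normally generated by the boundaries of the triangles of $F$. The group $G$ acts simply transitively on the oriented edges of $T$, with infinite cyclic vertex stabilizers. Hence $G\cong\Z*\Z/2$.

The neighbors of a vertex $x$ of $T$ correspond to the rays of a line, so they are ordered like $\Z$. Let $T'$ be the graph whose vertices are the edges of $T$, with $[x,y]$ and $[x,y']$ joined if $y,y'$ are consecutive neighbors of $x$. It is a tree, made of one line for each vertex of $T$.

A fan $(v_i)$ projects to a walk in $F$, which we lift to a walk $P=(x_i)$ in $T$. We have $w_i=0$ exactly when $x_{i-1}=x_{i+1}$, that is, when $P$ has a {\em backtrack} at $i$. An elementary transformation replaces $v_i$ by $v_i+v_{i\pm1}$. It thus replaces $x_i$ by a consecutive neighbor of $x_{i-1}$. We call this a {\em flip} at $i$.

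The {\em class} of a developed linear segment is the homotopy class of its walk in $F$, with fixed ends. Deleting backtracks as long as possible, say $k$ times, leaves a geodesic. Its fan $R=(u_0,\ldots,u_m)$ with $u_0=v_0$ is the {\em reduced fan}. Each backtrack contributes a rotation by $\pi$, so
$$n+1=m+2k\qquad\mbox{and}\qquad v_{n+1}=\iota^ku_m.$$
We let $W$ be the set of all walks of length $n+1$ from $x_0$ to $x_{n+1}$.

For a circular segment $x_{i+n}=gx_i$ with a unique $g\in G$ over $\bar\mu$. Its {\em class} is the $K$-conjugacy class of $g$. If $n\ge2$, we let $W$ be the set of all walks $(y_i)$ with $y_{i+n}=gy_i$ and $d_T(x_i,y_i)$ even. Flips are then performed periodically.

In both cases $W$ is the vertex set of a cube complex, again denoted $W$. Its cubes are spanned by flips at distinct non-adjacent indices, taken modulo $n$ in the circular case.
\end{sit}

\begin{prop}\label{walks}
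In the circular case assume that some walk in $W$ has a backtrack. Then in both cases $W$ is CAT(0). The least number of flips needed to pass from a walk $P$ with edges $e_i$ to a walk $Q$ with edges $f_i$ is
$$\lambda(P,Q)=\frac12\sum_i d_{T'}(e_i,f_i),$$
where in the circular case the sum runs over one period.
\end{prop}

\begin{proof}
Write $P=(x_i)$, $Q=(y_i)$, $e_i=[x_i,x_{i+1}]$ and $f_i=[y_i,y_{i+1}]$. The numbers $\delta_i=d_T(x_i,y_i)$ are even. If $\delta_i>0$, call a step from $x_i$ to $x_{i\pm1}$ {\em inward} if it approaches $y_i$, and likewise for $Q$.

Let $x_{i-1}=x_{i+1}=x$. By parity $y_i\ne x$. Let $z$ be the neighbor of $x$ in the direction of $y_i$. Both $f_{i-1}$ and $f_i$ contain $y_i$, so their nearest point on the line of $x$ in $T'$ is $[x,z]$. Hence a flip of $P$ at $i$ changes $\lambda$ by $\pm1$. A {\em descending} flip, one which lowers $\lambda$, exists at $i$ if and only if $x_i\ne z$, that is, if and only if both steps from $x_i$ are inward. It is then unique.

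We claim that for $P\ne Q$ one of the two walks has a descending flip. If $\delta_i>0$, then $\delta_{i\pm1}$ equals $\delta_i-2$, $\delta_i$ or $\delta_i+2$ according as two, one or none of the corresponding steps of $P$ and $Q$ are inward. If $\delta$ is not constant, choose $i$ with $\delta_i$ maximal and $\delta_{i-1}<\delta_i$. At least three of the four steps at $i$ are inward, which proves the claim. If $\delta$ is a positive constant, we are in the circular case. Assume that $P$ has a backtrack at $i$. Then either both its steps at $i$ are inward, or neither is and both steps of $Q$ are.

A flip preserves the existence of a backtrack. By induction on $\lambda$ it follows that $W$ is connected. So in the circular case every walk has a backtrack, and the distance formula holds for all $P,Q$.

Finally, $P$ cannot have descending flips at both $i$ and $i+1$. Otherwise $y_i$ would be nearer to $x_{i+1}$ than to $x_i$, and its neighbor $y_{i+1}$ would be nearer to $x_i$ than to $x_{i+1}$. This forces $y_i=x_{i+1}$, against parity. Thus any two descending flips commute, and each remains descending after the other. Lemma \ref{descent} applies to $\lambda(\,\cdot\,,Q)$.
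\end{proof}

\section{Factorization into elementary transformations}

Our principal result is the following optimal form of \cite[Theorem 3.1]{FKZ1}.

\begin{thm}\label{main}
Let $\G\to A$ and $\G\to B$ be dominations of semistandard graphs, and put $N=|\G|-|A|$. Then $A\dasharrow B$ is a composition of at most
$$\max(2N,\,4N-6)$$
elementary transformations, all steps of which are dominated by one graph obtained from $\G$ by at most
$$\max(0,\,N-2)$$
inner blowups. No blowup is needed if every branching point of $\G$ is one of $A$. For every $N$ both bounds are best possible.
\end{thm}

The next two theorems concern arbitrary weighted graphs.

\begin{thm}\label{criterion}
A birational transformation $A\dasharrow B$ is a composition of elementary ones if and only if it is given by an admissible sequence with the following property. Each segment of $A$ either ends up with the same vertices, or admits an elementary transformation and ends up with the same length and the same class.
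\end{thm}

\begin{thm}\label{relations}
The complex $\cE(A)$ is CAT(0) except in the following two cases, in which it is not simply connected.
\begin{enumerate}[(i)]
\item $A$ is elementarily equivalent to $[[0,0,w_1,\ldots,w_n]]$ with $n\ge0$ and all $w_j\ne0$, and $[[w_1,\ldots,w_n]]$ does not arise by inner blowups (possibly none) from a chain with all weights $\le-2$ and some weight $\le-3$.
\item $A$ is circular, admits an elementary transformation, has monodromy of finite order, and is not elementarily equivalent to any $((0_{2k+1}))$.
\end{enumerate}
A semistandard graph is exceptional exactly when it is elementarily equivalent to
$$[[0,0,(-2)_n]]\quad(n\ge0)\qquad\mbox{or}\qquad((0_{2k},(-1)_e))\quad(k\ge1,\ 0\le e\le2).$$
For these, $\pi_1(\cE(A))$ is normally generated by the triangle relations of \ref{triangle} and by the rotation relations of \ref{rotation}, respectively.
\end{thm}

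The relations for the remaining exceptional graphs are given in Propositions \ref{chains}(d) and \ref{circular}(b).

\begin{cor}\label{unique}
If $A$ is not exceptional, then commutations and cancellations of inverse pairs turn any factorization of $A\dasharrow B$ into a shortest one. Any two shortest factorizations differ by commutations. For semistandard $A$ and $B$ they satisfy both bounds of Theorem \ref{main}.
\end{cor}

In Subsections 3.1--3.3 we describe $\cE(L)$ for each kind of segment. Theorems \ref{criterion} and \ref{relations} follow in Subsection 3.4. Theorem \ref{main} is proved in Subsections 3.5 and 3.6.

\subsection{Linear segments}

\begin{prop}\label{linear}
Let $L$ be a linear segment. Unless both its ends are free and $k=1$, the complex $\cE(L)$ is CAT(0).
\end{prop}

\begin{proof}
If $k=0$ it is a point, and if no end is free it is $W$. Let $k\ge1$ and let the right end be free. Fix a frame $\Phi_0$. The possible right tips are the rays $b_t$, $t\in\Z$, of the line of $\iota^{-1}v_{n+1}$, numbered in decreasing order. They are larger than $\iota^{k-1}v_0$. If the left end is free as well, then $k\ge2$ and all possible left tips are smaller than $\iota v_0$. So they lie strictly to the left of all right tips.

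Consider all frames of all models lying in $\Phi_0$. Each agrees with $\Phi_0$ on an interval which ends at a right tip and begins at $v_0$ or at a left tip. Any two such intervals intersect in an interval of the same kind. Hence this family also contains all frames of all models lying in its members. The outer blowups at the two ends can be chosen independently.

The right tips of these frames form a graph $Y$, in which $b_t$ is joined to $b_{t+1}$ in every frame. Any two frames share the $b_t$ with $t\gg0$, and once they part they run in different branches. Thus $Y$ is a tree and the level $t(b)$ of $b\in Y$ is well defined. At a tip of weight $0$, the inner elementary transformation leads to its unique neighbor of higher level, and the outer ones lead to its other neighbors. There is a similar tree for a free left end. Therefore a vertex of $\cE(L)$ is the same as a walk $P\in W$ together with, for each free end, a tip of the level prescribed by $P$.

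By the assumption on $k$ we can choose a base vertex whose walk $Q=(y_i)$ has a backtrack at $n$, and also at $1$ if the left end is free. Let $b^\circ$ be its right tip. Add to $\lambda(P,Q)$ the non-negative term
$$d_Y(b,b^\circ)-|t(b)-t(b^\circ)|,$$
where $b$ is the right tip, and add the analogous term for a free left end. A flip at $n$ changes $\lambda$ exactly as it changes $|t(b)-t(b^\circ)|$. So it changes the new function as it changes $d_Y(b,b^\circ)$, and at most one transformation at $n$ is descending. If $P$ has a backtrack at $n$, then $x_{n-1}=x_{n+1}=y_{n-1}$, so no flip at $n-1$ is descending. The same holds at a free left end, and at the other indices nothing has changed. Lemma \ref{descent} applies as before.
\end{proof}

\subsection{Chains with one backtrack}

Here $A$ is a chain with $k=1$. No model has two non-adjacent $0$-vertices, so $\cE(A)$ is a graph. If $m=0$, then $A=[[0]]$. A path without backtracking then amounts to a sequence of outer blowups, each on the vertex last created. It lies in one frame and is not closed, so $\cE(A)$ is a tree. From now on $m\ge1$.

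\begin{sit}\label{track}
The fans in $W$ are
$$(u_0,\ldots,u_j,\,y,\,\iota u_j,\ldots,\iota u_m),\qquad 0\le j\le m,\quad u_j\to y.$$
Thus $W$ is a tree made of the lines of $u_0,\ldots,u_m$. The point $y=u_j$ of line $j-1$ is identified with the point $y=\iota u_{j-1}$ of line $j$. The left tip changes only along line $0$ and the right tip only along line $m$. We denote the points of these two lines by
$$\alpha_t=u_1-tu_0\qquad\mbox{and}\qquad\beta_t=\iota u_{m-1}+tu_m.$$
As rays, the $\alpha_t$ increase and the $\beta_t$ decrease with $t$. The {\em track} is the bi-infinite geodesic $\ldots,\alpha_1,\alpha_0,\ldots,\beta_0,\beta_1,\ldots$ in $W$.

Consider a path without backtracking in $\cE(A)$. Its image in $W$ backtracks only where an inner transformation at a tip is followed by an outer one at the new tip which is not its inverse. We call this a {\em switch}. It has {\em depth} $t$ if the new tip is $\alpha_t$ or $\beta_t$. The switches cut the path into {\em legs}. A leg maps to a geodesic in $W$, so each tip moves monotonically and the leg lies in one frame.

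Suppose that the path begins and ends on the track, or that it is closed and has no backtracking even cyclically. A geodesic that starts on the track, or at a switch, can reach a further switch only while moving outward along the track. Hence all legs run along the track, all depths are $\ge1$, and right and left switches alternate. At a switch the other tip is $\alpha_0$ or $\beta_0$, so the frames of the two adjacent legs can be chosen to agree at that end.
\end{sit}

\begin{sit}\label{separated}
Let $\Phi_0,\ldots,\Phi_h$ be frames such that $\Phi_i$ arises from $\Phi_{i-1}$ by changing the outer blowups at one end, alternately the right and the left one. They part at a vertex $c_i$, which is a ray $\beta_t$ or $\alpha_t$, respectively. We distinguish three branches at $c_i$. The {\em common} branch contains the rest of the shared part of the two frames. The {\em backward} branch contains the remainder of $\Phi_{i-1}$, and the {\em forward} branch that of $\Phi_i$.

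We call the sequence {\em separated} if for $0<i<h$ the rays $\{c_i,c_{i+1}\}=\{\alpha_s,\beta_t\}$ of $\Phi_i$ satisfy $\beta_t<\alpha_s$. Then $c_{i-1}$ lies in the backward and $c_{i+1}$ in the forward branch at $c_i$. All models here are trees. By induction, $\Phi_j$ therefore lies in the backward branch at $c_i$ for $j\le i-2$ and in the forward branch for $j\ge i+1$. In particular the $c_i$ are distinct, and a periodic sequence is never separated.
\end{sit}

\begin{lem}\label{order}
We have $\beta_1<\alpha_1$ if and only if the chain of weights of $R$ arises by inner blowups from a chain with all weights $\le-2$ and some weight $\le-3$. If all weights of $R$ are $-2$, then $\alpha_1=\beta_1$.
\end{lem}

\begin{proof}
Let $R$ be convex. On the line of $u_j$ we have
$$u_{j+1}-u_j=(u_j-u_{j-1})+(|w_j|-2)u_j.$$
Hence $\beta_1\le\alpha_1$, with equality exactly if all $w_j=-2$.

Now let $R$ be arbitrary. If $u_m\ge\iota u_0$, then $\alpha_1<\iota u_0<\beta_1$, and $R$ refines no convex fan. Otherwise $R$ refines the convex fan $\bar R=(u_0,\bar u_1,\ldots,u_m)$ by Lemma \ref{fans}(b). If $u_1\ne\bar u_1$, then $\alpha_1\le\bar u_1\le u_m<\beta_1$. The same conclusion holds by symmetry if the penultimate rays differ. In the remaining case the chain of $R$ arises from that of $\bar R$ by inner blowups, and the two fans have the same $\alpha_1$ and $\beta_1$.
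\end{proof}

\begin{defi}\label{triangle}
Let all weights of $R$ be $-2$. Then $c=\alpha_1=\beta_1$ alone forms a model $[[m]]$. For a point $p$ of $c$, let $A_p=[[0,-1,(-2)_{m-1}]]$ be obtained by $m$ blowups, at $p$ and at its infinitely near points on $c$. In a frame of $[[m]]$ starting at points $p\ne q$, the part of the track from $\alpha_1$ to $\beta_1$ joins $A_p$ and $A_q$ in $2m$ steps. We call it a {\em side}. For distinct $p,q,r$ the three sides form a closed path, the {\em triangle relation}.
\end{defi}

\begin{prop}\label{chains}
\begin{enumerate}[(a)]
\item If $\beta_1<\alpha_1$, then $\cE(A)$ is a tree.
\item If $\alpha_1\le\beta_1$, then it is not a tree.
\item If all weights of $R$ are $-2$, then the triangle relations normally generate $\pi_1(\cE(A))$.
\item In every case $\pi_1(\cE(A))$ is normally generated by closed paths composed of at most six paths, each lying in one frame.
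\end{enumerate}
\end{prop}

\begin{proof}
A nontrivial closed path without cyclic backtracking has a switch, since $W$ is a tree. Repeating it gives a periodic sequence of frames, which is not separated. As all depths are $\ge1$, this proves (a). In case (c) it shows that some switch has depth $1$. The path then contains two consecutive sides of a triangle. Replacing them by the third side shortens it, and (c) follows by induction.

For (b), take a model with tips $\alpha_1$ and $\beta_1$, and choose two outer blowups at each end, at four distinct points. In each of the four resulting frames run along the track between $\alpha_1$ and $\beta_1$. The model at $\beta_1$ depends only on the left choice and that at $\alpha_1$ only on the right one. So the four legs form a closed path without backtracking.

For (d), form a graph $\cG$ as follows. Its edges are the frames, taken without development, that arise from a frame of $A$ by repeatedly changing one end. Frames which differ by changing one end are glued at the other end. They have in common all models far enough out on the track in one direction. So a walk in $\cG$ carries the development along and gives a sequence of overlapping copies of the tree $W$ in $\cE(A)$. This defines a path up to homotopy.

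Let $H\subseteq\pi_1(\cG)$ consist of the closed walks that return to the initial copy of $W$. Then $H$ maps onto $\pi_1(\cE(A))$. Indeed, any closed path is covered by frames that change one end at a time. If two such frames share a model of $W$, they also share the geodesic from it to the far end of the track, since along it the relevant tip only moves inward.

Consider a nontrivial closed walk $(\Phi_i)$ in $\cG$ without backtracking. By \ref{separated} there is an $i$ with $\{c_i,c_{i+1}\}=\{\alpha_s,\beta_t\}$ and $\alpha_s\le\beta_t$. A model in $\Phi_i$ with these tips lies in $\Phi_{i-1}$ and $\Phi_{i+1}$ as well. If $c_i\ne c_{i+1}$, then these three frames are edges of a quadrangle of frames of that model. If $c_i=c_{i+1}$, then $\Phi_{i-1}$ and $\Phi_i$ are edges of a triangle of frames of a one-vertex model. In both cases the walk can be shortened. So such quadrangles and triangles normally generate $\pi_1(\cG)$. All conjugates of the quadrangles lie in $H$, and this settles the case without triangles.

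If there is a triangle, then $\alpha_s=\beta_t$ for some $s,t$. Every frame then has a one-vertex model, so every edge lies in a triangle. The weight of that model is nonzero because $m\ge1$. Hence the end rays are linearly independent and determine the development of an oriented frame. Thus $H$ contains all walks of even length.

Impose as relations the quadrangles and all products of two triangles with a common base point. Then all triangles at a given vertex become one element of order $\le2$. Conjugation along an edge carries it to the corresponding element at the next vertex, since the edge lies in a triangle. So these relations normally generate the even subgroup. As $H$ is either this subgroup or the whole group, (d) follows.
\end{proof}

\subsection{The circular case}

Let $A$ be circular and admit an elementary transformation. Let $K_g$ be the centralizer of $g$ in $K$.

\begin{prop}\label{circular}
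\begin{enumerate}[(a)]
\item The vertices of $\cE(A)$ are the $\mu$-invariant fans with the same length and class as $A$.
\item $W$ is the universal covering of $\cE(A)$, with group $K_g$. This group is $K$ if $g=1$. It is trivial if $g$ has order $2$ or $\bar\mu$ has infinite order. In all other cases it is infinite cyclic.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the pairs $(x,i)$ with $x\in T$ and $d_T(x,x_i)$ even. There is a unique way of assigning to each of them a ray $\rho(x,i)$ over $x$ such that $\rho(x_i,i)=v_i$ and $\rho(x,i)\to\rho(y,i+1)$ for adjacent $x,y$. This holds because $T$ is a tree and every backtrack contributes $\iota$. Moreover
$$\rho(x,i+2)=\iota\rho(x,i)\qquad\mbox{and}\qquad\rho(gx,i+n)=\mu\rho(x,i).$$
Sending $(y_i)$ to the fan $(\rho(y_i,i))$ matches flips with elementary transformations. By Proposition \ref{walks} it gives a universal covering $W\to\cE(A)$.

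(a) Let a fan have the same length and class as $A$. After a shift of indices its walk lifts to a walk in $W$. The image of this walk is the given fan up to a power of $\iota$. Shifting the indices by an even number removes this power.

(b) For $\kappa\in K$ there is a unique integer $\varepsilon(\kappa)$ with $\rho(\kappa x,i+\varepsilon(\kappa))=\rho(x,i)$ for all $(x,i)$, and $\varepsilon$ is a homomorphism. Two walks in $W$ give the same model if and only if their fans differ by a shift of indices. This means that the walks differ by some $\kappa\in K$ combined with the shift $\varepsilon(\kappa)$. Both walks being $g$-periodic, $\kappa$ commutes with $g$. If $\kappa$ fixes a walk, then $\varepsilon(\kappa)=0$ and so $\kappa=1$. Hence the covering group is $K_g$.

In $\Z*\Z/2$ a nontrivial element of finite order has order $2$ and generates its own centralizer. An element of infinite order has an infinite cyclic centralizer \cite[\S 4.1]{MKS}. The latter meets $K$ nontrivially exactly when $\bar\mu$ has finite order.
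\end{proof}

\begin{rem}\label{types}
The semistandard circular graphs fall into four types, according to $g$.
\begin{enumerate}
\item For $((0_{2k}))$ we have $g=1$, and the walk oscillates on an edge.
\item For $((0_{2k+1}))$ the walk oscillates on the edge inverted by $g$.
\item For $((0_{2k-1},w))$ with $w<0$, every second vertex of the walk is the unique fixed vertex of $g$.
\item For $((0_{2k},w_1,\ldots,w_n))$ with $n\ge1$ and all $w_j<0$, the walk stays on the axis of the translation $g$. The fan of the axis has the weights $w_j$, repeated periodically. It is convex, or all its weights are $-1$ and $n\le2$.
\end{enumerate}
All semistandard models in $\cE(A)$ thus have the same type, and in type (2) there is only one. The monodromy has infinite order exactly in type (3) and in the convex case of type (4).
\end{rem}

\begin{defi}\label{rotation}
Let $k\ge1$ and $0\le e\le2$. The graph $((\,(-1)_{3k+e}))$ has a development $(z_j)$ with $z_{j+3}=\iota z_j$. Blow down $k$ pairwise non-adjacent vertices, which we call {\em holes}. If their spacings are $3,\ldots,3,3+e$, the result is $((0_{2k},(-1)_e))$, and every model with these weights arises in this way. Moving one hole by one place, so that no two holes become adjacent, is a flip. The {\em rotation relation} is a closed path of length $3k+e$ that moves each hole forward to the place of the next one.
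\end{defi}

\begin{lem}\label{rot}
For $A=((0_{2k},(-1)_e))$ the rotation relations normally generate $\pi_1(\cE(A))$.
\end{lem}

\begin{proof}
If $e>0$, then $K_g$ is infinite cyclic. The relation shifts the indices of the fan by one. So its class $\kappa$ has $\varepsilon(\kappa)=\pm1$ and is a generator. If $e=0$, the lifted path moves an edge of $T$ three steps along a line which covers a triangle of $F$. It therefore represents the boundary of this triangle, and every triangle occurs.
\end{proof}

\subsection{Proof of Theorems \ref{criterion} and \ref{relations}}

\begin{proof}[Proof of Theorem \ref{criterion}]
Elementary transformations are admissible and preserve lengths and classes, so the condition is necessary. For the converse we can treat one segment $L$ at a time. The circular case is Proposition \ref{circular}(a).

Let $L$ be linear with $k\ge1$. The admissible sequence gives frames $\Phi_0,\ldots,\Phi_r$ with the same end rays, consecutive ones being frames of a common model. In each of them the fans of $W$ form a connected set $W(\Phi_i)$ of models, by Proposition \ref{walks}. The initial model is in $W(\Phi_0)$, and by assumption the final one is in $W(\Phi_r)$.

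Inserting further frames, we may assume that consecutive frames differ at one end only. (If the common model has one vertex, we pass through auxiliary points on it.) Suppose that $\Phi_{i-1}$ and $\Phi_i$ differ at the right end. They agree up to some right tip $b$. Since $k\ge1$, there is a fan in $W$ with a backtrack at $n$ and $v_n=b$. Its model belongs to both $W(\Phi_{i-1})$ and $W(\Phi_i)$. So the union of the $W(\Phi_i)$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relations} and Corollary \ref{unique}]
A product of CAT(0) complexes is CAT(0). So Proposition \ref{linear} covers all graphs except circular ones and chains with $k=1$. For these chains we use the case $[[0]]$ above, Lemma \ref{order} and Proposition \ref{chains}. The reduced fan of a semistandard chain is convex, which gives the stated list. For circular graphs we use Proposition \ref{circular}, Remark \ref{types} and Lemma \ref{rot}.

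The first two assertions of the corollary follow from Lemma \ref{geodesics}. A commutation does not change the trace of a path, and a cancellation can only shrink it. Thus a shortest factorization has the smallest trace, and the last assertion will follow from Theorem \ref{main}.
\end{proof}

\subsection{Semistandard segments}

In this subsection $A$ and $B$ are semistandard and $\G=A\vee B$. By \cite[Theorem 3.1]{FKZ1}, $B$ is a vertex of $\cE(A)$. We fix a segment $L$ and consider paths in $\cE(L)$ between the projections of $A$ and $B$, which we again call $A$ and $B$. A vertex is {\em new} if it occurs in the path but not in $A$. Let $\ell$ be the length of the path. Let $N_L$ and $E_L$ be the numbers of new vertices inside and outside $\G$, respectively.

\begin{prop}\label{economical}
There is a path whose new vertices are all inner over $\G$ and which satisfies one of the following conditions.
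\begin{enumerate}[(a)]
\item $E_L=0$ and $\ell\le2N_L$.
\item $E_L\le N_L-2$ and $\ell\le2(N_L+E_L)-2$, and some new vertex is a branching point of $\G$.
\end{enumerate}
\end{prop}

For the proof we describe models by particles on the track.

\begin{sit}
Let $R=(u_j)$ be a convex fan. It is either the reduced fan of a linear $L$ with $m\ge1$, or the fan of the axis in Remark \ref{types}(4). Its track is a union of {\em pieces}. Piece $j$ consists of the positions $\iota u_{j-1}+tu_j$ with $0\le t\le|w_j|$. In the linear case there are also the two infinite pieces $\{\alpha_t\}_{t\ge0}$ and $\{\beta_t\}_{t\ge0}$, numbered $0$ and $m$. We order the track so that the pieces increase from left to right.

The common position of pieces $j-1$ and $j$ is a {\em corner}. It carries the two rays $u_j$ and $\iota u_{j-1}$. Any other position $p$ carries a single {\em gap ray} $y(p)$. By convexity no two corners are adjacent.
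\end{sit}

\begin{lem}\label{gap}
\begin{enumerate}[(a)]
\item The gap rays lie strictly between $R$ and $\iota R$. They decrease along the track, and strictly so except that the two neighbors of a corner carry the same ray.
\item Let $p<q$, where $q$ is not a corner. Take the gap rays of $[p,q]$, together with $\iota u_{j-1}$ if $p$ is the corner of pieces $j-1$ and $j$. These rays form a convex fan. The mirror statement holds as well.
\end{enumerate}
\end{lem}

\begin{proof}
On piece $j$ each step adds $u_j$, and $y+u_j\to y$. Both neighbors of the corner of pieces $j-1$ and $j$ carry $u_j-u_{j-1}$. By Lemma \ref{fans}(b) this ray bounds a half plane containing $R$. Together with $\alpha_t<\iota u_0$ and $\beta_t>u_m$ this gives (a).

In (b) an interior ray $y$ has neighbors $y-u_i$ and $y+u_j$ with $i\le j$. It is carried by the neighbors of all corners between pieces $i$ and $j$. So $u_j-u_i=(j-i)y$, and the weight of $y$ is $-2-(j-i)$.
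\end{proof}

\begin{sit}\label{particles}
Place $k$ particles at positions $p_1\le\ldots\le p_k$, and put $p_0=-\infty$, $p_{k+1}=+\infty$. In the circular case continue the sequence periodically instead. This configuration defines the fan consisting of
\begin{itemize}
\item the rays $\iota^{s-1}y(p_s)$ for which $p_s$ is not a corner, and
\item the rays $\iota^su_j$ for which piece $j$ meets $[p_s,p_{s+1}]$.
\end{itemize}
We call $\iota^sR$ {\em sheet} $s$. When speaking of particle $s$ we multiply the rays carried by the track by $\iota^{s-1}$.

Moving particle $s$ by one step, keeping the order, is a flip. It creates the gap ray of the new position if this is not a corner. On arrival at a corner it extends the part of sheet $s-1$ in the fan to the right if the particle moves right. It extends the part of sheet $s$ to the left if the particle moves left.

One can pass from $(p_s)$ to any other configuration $(q_s)$ by moving all particles monotonically. Indeed, if $p_s<q_s$ and $p_s=p_{s+1}$, then $p_{s+1}<q_{s+1}$. So some particle that has to move right is free to do so, and likewise for the left.

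Call a position {\em good} if it is not adjacent to a corner. Reading off the weights shows that semistandard models are configurations at good positions. In the linear case each particle is at the first or the last corner, or at $\alpha_t$ or $\beta_t$ with $t\ge2$. In the circular case all particles are at corners.

If $m=0$, and in type (3) of Remark \ref{types}, the fans of semistandard models have the form $(\ldots,u,y_1,\iota u,\iota y_2,\ldots)$ with $y_s$ on the line of $u$. We include these cases by taking this line as the track. It has one piece and no corners, and the particles need not be ordered.
\end{sit}

\begin{sit}\label{count}
Let the particles travel between good positions and never turn back at a corner. Call a step {\em idle} if it leaves a corner and is not the first step of its particle. The preceding step of that particle arrives at the corner and is not idle. The first and the last step of a particle are neither idle nor followed by an idle one. Suppose that the non-idle steps create distinct new vertices. Then
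$$\ell\le2(N_L+E_L),$$
and $\ell\le2(N_L+E_L)-2$ if some particle makes at least two steps.
\end{sit}

\begin{proof}[Proof of Proposition \ref{economical}]
We may assume $A\ne B$. In Cases 1--3 they are given by configurations $(p_s)$ and $(q_s)$. Cases 4 and 5 cover the remaining circular graphs.

\smallskip\noindent
{\em Case 1: $A$ and $B$ lie in one frame.} This includes $[[0]]$ and the circular graphs of \ref{particles}. Move all particles monotonically. By \ref{particles} and Lemma \ref{gap}(a), the non-idle steps create distinct new vertices.

Each of the two rays carried by a corner between $p_s$ and $q_s$ lies weakly between a ray of $A$ and a ray of $B$ on the same sheet. It belongs to $\G$ by Lemma \ref{fans}. So on every piece the rays at both ends of the route of particle $s$ belong to $\G$. The rays in between form a fan with weights $-2$, and they belong to $\G$ by the same lemma. Thus $E_L=0$, and (a) holds by \ref{count}.

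\smallskip\noindent
{\em Case 2: there is no common frame, and $L$ is as in Proposition \ref{linear}.} At some free end, say the right one, the tips of $A$ and $B$ then lie in no common frame. Their frames part at a vertex $c=\iota^{k-1}y(r)$, where $r>p_k,q_k$ is a position on the last piece. If the left tips also lie in no common frame, then $k\ge2$, and we treat particle $1$ in the same way as particle $k$ below. Otherwise we choose the two frames to agree on the left.

Move particle $k$ to $r$ in the frame of $A$. Next move the other particles monotonically to their targets. Finally move particle $k$ back to $q_k$ in the frame of $B$. The other particles are handled as in Case 1. On its way back, particle $k$ creates by its non-idle steps distinct vertices beyond $c$ in the frame of $B$. So \ref{count} gives the bound on $\ell$ in (b).

The right tips of $A$ and $B$ and a vertex of $A$ on sheet $k-1$ lie in three branches at $c$. By (M4), $c$ is a branching point of $\G$. By Lemmas \ref{gap}(b) and \ref{fans}, applied in each of the two frames, all gap rays of particle $k$ belong to $\G$. The rays it creates on sheet $k$ belong to $B$. Those it creates on sheet $k-1$ belong to $\G$ by Lemma \ref{fans}, unless they lie to the right of the last ray $\iota^{k-1}u_j$ of $B$ on that sheet. There are at most $m-j$ such rays, and they are inner over $\G$ by (M4).

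Since $p_k$ and $q_k$ are good, Lemma \ref{gap}(a) shows that $c\notin A\cup B$ and that $B$ has exactly $m-j+1$ vertices beyond $c$. Together with $c$ these are $m-j+2$ new vertices in $\G$. The left end, if treated in this way, contributes a disjoint set. So (b) holds.

\smallskip\noindent
{\em Case 3: there is no common frame, and $A$ is a chain with $k=1$.} Take a shortest path. It has $h\ge1$ switches, at vertices $c_1,\ldots,c_h$.

Suppose first that all weights of $R$ are $-2$. A shortest path contains at most $3m$ consecutive steps of a triangle relation. So at a switch of depth $1$ one of the adjacent legs is shorter than a side. That leg is the first or the last one, and its other end is a corner. It then has $1$ or $2m-1$ steps. In particular $c_2,\ldots,c_{h-1}$ have depth $\ge2$.

If moreover $h=2$ and both depths are $1$, then the first and the last leg have at most $m$ steps, hence one step each. So $\ell=2m+2$, and all new vertices lie in $B\cup\{c\}$, where $c=c_1=c_2$. The model $A$ lies in two branches at $c$. The middle leg creates $m$ vertices of $B$ in a third one. Hence $c\in\G$, $E_L=0$ and $N_L\ge m+1$, so (a) holds.

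In all other cases, whatever the weights of $R$, the frames of the legs are separated, by Lemma \ref{order}. The non-idle steps after the switch $c_i$ create vertices in its forward branch, which contains no earlier vertex. So \ref{count} gives the bound on $\ell$ in (b).

Write the model at the $i$-th switch as $Z_i\cup\{c_i\}$. For a right switch $Z_i=\{u_1,\ldots,u_m\}$. The trace $\Delta$ consists of $A$, $B$, the sets $Z_i$ and the gap rays of all legs. Put $Z_i'=Z_i$ if the depth is $\ge2$. For a right switch of depth $1$ put $Z'_i=\{u_1,\ldots,u_j\}$, where $j\ge1$ is the largest index such that $u_j\in A\cup B$, or $j<m$ and $w_j\le-3$. Such an index exists: if all weights are $-2$, then an adjacent leg ends at a corner in $A$ or $B$, so $u_1\in A\cup B$. Left switches are treated symmetrically. Let $S$ be obtained from $\Delta$ by removing all the sets $Z_i\setminus Z_i'$.

\smallskip\noindent
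{\em Claim: $S\subseteq\G$.}

\smallskip\noindent
The vertices of a leg that lie in $S$ form a fan, since for a right switch the removed rays satisfy $u_l=u_{l-1}+\beta_1$ and can be blown down one after another. In this fan every vertex outside $A\cup B\cup\{c_1,\ldots,c_h\}$ has weight $\le-2$. For gap rays this is Lemma \ref{gap}(b). The vertex of $Z_i'$ next to $c_i$ has weight $-t$ if the depth is $t\ge2$. If the depth is $1$, it lies in $A\cup B$ or has weight $w_j+1\le-2$. The other vertices of $Z_i'$ keep their weights from $R$.

Now blow $\Delta$ down to $\G$ as in (M2). By (M1), the first vertex of $S$ to be contracted would have to be some $c_i$. But $S$ meets the common branch at $c_i$ in $Z_i'$, the backward branch in $c_{i-1}$ or a tip of $A$, and the forward branch in $c_{i+1}$ or a tip of $B$. So $c_i$ still has degree $\ge3$ at that moment. This proves the claim.

\smallskip
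By (M4) the $c_i$ are branching points of $\G$, and the vertices of $Z_i\setminus Z_i'$ are inner over $\G$. It remains to count the latter. For $i<h$ we have
$$|Z_i'|+|Z'_{i+1}|\ge m,\qquad\mbox{that is,}\qquad|Z_i\setminus Z_i'|\le|Z'_{i+1}|.$$
This is clear if one of the two depths is $\ge2$. Otherwise some $w_j\le-3$, and then a right switch retains at least $j$ vertices and a left one at least $m-j$.

The model $B$ has $m+1$ vertices and does not contain $c_h$, as its position is good. So at least $|Z_h\setminus Z'_h|+1$ of them lie in the forward branch at $c_h$. These vertices, the vertex $c_h$ and the sets $Z_2',\ldots,Z_h'$ are pairwise disjoint and disjoint from $A$, by \ref{separated} and since the position of $A$ is good. All of them lie in $\G$. Hence $N_L\ge E_L+2$, and (b) holds.

\smallskip\noindent
{\em Case 4: $A=((0_{2k}))$.} The models $A$ and $B$ consist of all rays over two distinct edges of $F$. Edges of the Farey tessellation do not cross. So two consecutive rays of $B$ lie in the closed cone of two consecutive rays $u\to v$ of $A$, and at least one of them in its interior. By Lemma \ref{fans}(a), $\G$ contains all $\iota^s(u+v)$. The two rays of $B$ lie in one of the cones of $u\to u+v$ and $u+v\to v$. We pass to the corresponding model by $k$ flips and repeat inside the smaller cone. Each step creates a different new vertex of $\G$. So we reach $B$ with $E_L=0$ and $\ell=N_L$.

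\smallskip\noindent
{\em Case 5: $A=((0_{2k},(-1)_e))$ with $e=1$ or $2$.} Both models arise from the fan $(z_j)$ of \ref{rotation}. Let $p_s$ and $q_s$, $s\in\Z$, be the increasing sequences of indices of their holes. For any numbering of the $q_s$ we can move the holes monotonically, as in \ref{particles}. This takes $\sum_{s=1}^k|q_s-p_s|$ flips. In view of the spacings, the differences $q_s-p_s$ take at most two values, which then differ by $e$.

If there is a common hole, choose the numbering with $p_s=q_s$ for some $s$. Then no hole moves by more than $2$. The initial place of a moving hole is a vertex of $B$, since the holes of $B$ are at least $3$ apart. So the trace is $A\cup B$ and $\ell\le2N_L$.

If there is no common hole, then $A\cup B$ contains all $z_j$, so $E_L=0$ and $N_L=k$. Renumbering changes $D=\sum_{s=1}^k(q_s-p_s)$ by multiples of $3k+e$. So we can arrange $|D|\le\lfloor(3k+2)/2\rfloor\le2k$. If all differences have the same sign, then $\ell=|D|$. Otherwise they are $\pm1$ and $\ell=k$. In each case (a) holds.
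\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of the bounds]
Concatenate the paths of Proposition \ref{economical} for all segments. Let $\Delta$ be the trace, $\ell$ the length and $E=\sum E_L$. As $A\vee B\subseteq\G$, we have $\sum N_L\le N$. The model $\G\cup\Delta$ dominates all steps and arises from $\G$ by at most $E$ inner blowups.

If (a) holds for all segments, then $E=0$ and $\ell\le2N$. Otherwise $\G$ has a branching point outside $A$, and summing the inequalities gives
$$E\le N-2\qquad\mbox{and}\qquad\ell\le2(N+E)-2\le4N-6.$$
This proves the bounds.
\end{proof}

\begin{proof}[Proof of optimality]
Let $N\ge3$ and $n=N-2$. Let $A$ consist of a branching point with three segments $[[-2]]$, $[[-2]]$ and $[[0,0,(-2)_n]]$, the last one attached at its first vertex. Here $k=1$ and $m=n+1$. The complex $\cE(A)$ is one-dimensional, and it is a tree by Proposition \ref{linear}.

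Move the particle from the first corner to $c=\beta_1$, switch to another frame, and move it back. This gives a model $B$ with the same weights as $A$. The path has no backtracking, and its length is $2(2n+1)=4N-6$. Blowing down $u_m,\ldots,u_2$ in its trace leaves the model $\G=A\cup\{c\}\cup B$, with $|\G|-|A|=m+1=N$. Every path from $A$ to $B$ in the tree contains ours. So it has at least $4N-6$ steps and uses the $N-2$ vertices $u_2,\ldots,u_m$ outside $\G$.

For $N=1$ take $\G=((\,(-1)_4))$ with the holes $\{0\}$ for $A$ and $\{2\}$ for $B$. For $N=2$ take $\G=((\,(-1)_8))$ with the holes $\{0,3\}$ and $\{2,5\}$. By the proof of Lemma \ref{rot}, the numberings in Case 5 correspond to the lifts of $B$ to $W$. When the holes move monotonically, each $x_i$ moves monotonically along the axis. So all flips are descending, and the lifted path is a shortest one by Proposition \ref{walks}. In our examples $D\equiv2\bmod4$ and $D\equiv4\bmod8$, respectively. Hence at least $2N$ steps are needed.
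\end{proof}

The hypothesis that $A$ and $B$ be semistandard cannot be dropped from Theorem \ref{main}, even for transformations that do factor.

\begin{exa}
Let $[[w_1,\ldots,w_n]]$ arise from $[[-2,-2]]$ by $r$ inner blowups. Let $A$ have the segment $[[0_{2k},w_1,\ldots,w_n]]$ between two branching points, and let $B\in\cE(A)$ have instead $[[w_1,\ldots,w_n,0_{2k}]]$. Then $A\cup B$ is a fan, with $N=2k+r$. In the sum of Proposition \ref{walks} each $|w_j|$ is counted $2k$ times. So the distance from $A$ to $B$ is $k\sum|w_j|=k(3r+4)$. For $r=k$ this grows quadratically with $N$.
\end{exa}

\subsection{The geometric meaning}

Let $V$ be a normal complex algebraic surface with a completion $(X,D)$. Assume that $D$ is a connected normal crossing divisor with rational components in the smooth locus of $X$, and that its dual graph $A$ is semistandard. We can use this pair as the realization in \ref{models}. The models are then the normal crossing completions of $V$. The group $\Aut(V)$ permutes the semistandard ones, all of which lie in $\cE(A)$. Our results therefore give the following.

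\begin{cor}
An automorphism of $V$ with $N$ base points on $X$, infinitely near ones included, is composed of at most $\max(2N,4N-6)$ elementary transformations and an isomorphism of completions. The group $\Aut(V)$ acts on the finite dimensional cube complex $\cE(A)$, and the stabilizer of a vertex $(X',D')$ is $\Aut(X',D')$. This complex is CAT(0) unless $A$ is elementarily equivalent to $[[0,0,(-2)_n]]$ with $n\ge0$, or to $((0_{2k},(-1)_e))$ with $k\ge1$ and $0\le e\le2$.
\end{cor}

\section{Appendix}

We use two results on finite dimensional cube complexes. By Gromov's criterion, such a complex is CAT(0) if and only if it is simply connected and its vertex links are flag complexes \cite[II.4.1, II.5.20]{BH}. The $1$-skeleton of a CAT(0) cube complex is a median graph, and its $4$-cycles bound squares \cite{Ch}.

\begin{lem}\label{descent}
Let $C$ be a connected finite dimensional cube complex with flag links. Let $\lambda$ be a non-negative integral function on its vertices which changes by $\pm1$ along each edge. Suppose that any two edges descending from a vertex $v$ span a square whose fourth vertex has value $\lambda(v)-2$. Then $C$ is CAT(0).
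\end{lem}

\begin{proof}
On a nontrivial closed edge path take a vertex with maximal $\lambda$. Its two edges in the path either cancel, or span a square across which the path can be pushed. In both cases the sum of $\lambda$ over the path decreases. So $C$ is simply connected, and Gromov's criterion applies.
\end{proof}

The following fact is well known, cf.\ \cite{Sa}.

\begin{lem}\label{geodesics}
In a CAT(0) cube complex, two shortest edge paths with the same ends differ by pushes across squares. Any edge path can be made shortest by such pushes and by cancellations.
\end{lem}

\begin{proof}
Fix the initial vertex $o$. A median graph is bipartite, and two neighbors of a vertex $v$ that are closer to $o$ have a common neighbor that is closer still. Applying this to the last edges of the two paths gives the first assertion by induction on the length.

If a path is not shortest, let $[v,v']$ be its first edge leading closer to $o$. By the first assertion its part from $o$ to $v$ can be changed into one ending with $[v',v]$. These two edges then cancel.
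\end{proof}

\end{document}
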